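\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title[Beatty products]{Beatty products and the partition problem of\\ Erd\H{o}s and Richmond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic behavior of the number of partitions into parts $\lfloor m\alpha+\beta\rfloor$ for every irrational $\alpha>1$ and every $0\le\beta<1$. A formula of Hardy--Ramanujan type need not hold. Put $\lambda_k=(\log q_{k+1})/q_k$, where the $q_k$ are the continued fraction denominators of $\alpha$. Such a formula holds for $\beta=0$, for almost all $\beta$, or for all $\beta$, exactly when $\sum(-1)^k\lambda_k$, $\sum\lambda_k^2$, or $\sum\lambda_k$ converges, respectively.
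\end{abstract}

\subjclass[2020]{11P82, 11J70, 11K60}
\maketitle

\section{Introduction}

For real $x$, let $\{x\}$ be its fractional part, let $\|x\|$ be its distance to $\mathbb Z$, and put
$$\psi(x):=\{x\}-\tfrac12.$$
Given an irrational $\alpha>1$ and a shift $0\le\beta<1$, we consider the Beatty sequence $b_m:=\lfloor m\alpha+\beta\rfloor$ and the product
$$F(z):=\sum_{n\ge0}p_{\alpha,\beta}(n)z^n=\prod_{m\ge1}\frac1{1-z^{b_m}}.$$
Call the pair $(\alpha,\beta)$ \emph{regular} if there are constants $C>0$, $\kappa$ and $c$ such that
\begin{equation}\label{eq:HR}
p_{\alpha,\beta}(n)\sim Cn^{-\kappa}e^{c\sqrt n}\qquad(n\to\infty).
\end{equation}

Erd\H{o}s and Richmond \cite{ER} began the asymptotic study of $p_{\alpha,0}(n)$, and of its analogue for distinct parts, under a Diophantine condition on $\alpha$. Zhou \cite{Zhou} proved \eqref{eq:HR}, with explicit constants, for $\beta=0$ and every $\alpha$ of finite irrationality exponent. For distinct parts he obtained a formula of this type for \emph{every} irrational $\alpha>1$. These results leave the following open for Liouville numbers.

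\begin{problem}\label{prob}
Determine the asymptotic behavior of $p_{\alpha,0}(n)$ for an arbitrary irrational $\alpha>1$. For which $\alpha$ is $(\alpha,0)$ regular?
\end{problem}

The classical general theorems do not answer this. Meinardus \cite{Mei} requires $\sum b_m^{-s}$ to be continued across the imaginary axis, which amounts to continuing Hecke's series $\sum\psi(m\alpha)m^{-s}$ \cite{Hec} across $\Re(s)=1$. Ingham \cite{Ing} assumes that a logarithmic integral of the remainder in the counting function of the parts converges, and we shall see that this can fail. Saddle point formulas such as that of Roth and Szekeres \cite{RS} leave the value of $F$ at the saddle point to be determined.

Our first task is therefore to approximate $F$ near $z=1$ without any Diophantine assumption. Let $\alpha=[a_0;a_1,a_2,\ldots]$ have convergents $h_k/q_k$, where $q_0=1$, and put
$$\delta_k:=q_k\alpha-h_k,\qquad \lambda_k:=\frac{\log q_{k+1}}{q_k},\qquad A_k:=1+a_1+\cdots+a_k.$$
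For $X\ge1$, let $K=K(X)$ be the index with $q_K\le X<q_{K+1}$. Errors will be measured by
$$\Delta(X):=\frac1{q_K}+\frac{A_K}{X},$$
which tends to $0$ for every irrational $\alpha$; see \eqref{eq:tail}. The main terms involve
$$u:=1+\frac{2\beta-1}{2\alpha},\qquad \Pi(X):=\prod_{m\le X}\frac{m\alpha+\beta-\frac12}{\lfloor m\alpha+\beta\rfloor}$$
and
\begin{equation}\label{eq:W}
W(X):=\sum_{k=0}^{K}\frac1{q_k}\int_{q_k}^{\min(X,q_{k+1})}\psi(q_k\beta+\delta_kx)\,\frac{dx}{x}.
\end{equation}
Each integral here is elementary, since its integrand has at most one jump; see Lemma \ref{le:step}. Implied constants may depend on $\alpha$, $\beta$ and, where it appears, $\varepsilon$.

\begin{theorem}\label{th:F}
Fix $D\ge1$. For $X\ge2$, $|\arg\tau|\le\frac\pi4$ and $D^{-1}\le X|\tau|\le D$,
\begin{equation}\label{eq:F}
\log F(e^{-\tau})=\frac{\pi^2}{6\alpha\tau}+\Big(u-\frac12\Big)\log(\alpha\tau)+\log\frac{\Gamma(u)}{\sqrt{2\pi}}+\log\Pi(X)+O_D(\Delta(X)).
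\end{equation}
Moreover, there is a constant $c_{\alpha,\beta}$ such that
\begin{equation}\label{eq:Pi}
\log\Pi(X)=\frac{W(X)}{\alpha}+c_{\alpha,\beta}+O(\Delta(X)).
\end{equation}
\end{theorem}

From this we obtain an asymptotic formula that is valid for all pairs.

\begin{theorem}\label{th:p}
Write
$$p_{\alpha,\beta}(n)=R(n)\,n^{-\frac{u+1}2}\exp\bigg(\pi\sqrt{\frac{2n}{3\alpha}}\bigg).$$
Then, as $n\to\infty$,
\begin{equation}\label{eq:p}
R(n)=\frac{\Gamma(u)\,\pi^{u-1}\alpha^{(u-1)/2}}{2^{3/2}\,6^{u/2}}\;\Pi(\sqrt n)\,\big(1+O(\Delta(\sqrt n))\big).
\end{equation}
In particular, for a constant $c'_{\alpha,\beta}$,
\begin{equation}\label{eq:R}
\log R(n)=\frac{W(\sqrt n)}{\alpha}+c'_{\alpha,\beta}+O(\Delta(\sqrt n)).
\end{equation}
\end{theorem}

Part (i) of the next theorem completes the solution of Problem \ref{prob}. The other parts describe the effect of the shift.

\begin{theorem}\label{th:reg}
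Let $\cR$ be the set of $\beta\in[0,1)$ for which $(\alpha,\beta)$ is regular.
\begin{enumerate}
\item[(i)] We have $0\in\cR$ if and only if $\sum(-1)^k\lambda_k$ converges.
\item[(ii)] If $\sum\lambda_k<\infty$, then $\cR=[0,1)$. Otherwise $\cR$ is meagre, and its complement has Hausdorff dimension $1$.
\item[(iii)] The Lebesgue measure of $\cR$ is $1$ if $\sum\lambda_k^2<\infty$, and is $0$ otherwise.
\item[(iv)] The set $\cR$ is always dense and uncountable, and
$$\dim_H\cR=\min\Big\{1,\ \liminf_{k\to\infty}\frac{\log q_k}{\log\log q_{k+1}}\Big\}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (i) goes back to Wilton \cite{Wil}. De la Bret\`eche and Tenenbaum \cite{BT} showed that it characterizes the convergence of $\sum\psi(m\alpha)/m$, so (i) can also be deduced from \eqref{eq:p} and their theorem. The condition in (ii) is Brjuno's \cite{Brj}. For related work on the series $\sum f(m\alpha+\beta)/m$, see \cite{CCC,FS}. Our proofs do not rely on these results.
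\end{remark}

\begin{remark}
Taking $a_{k+1}=\lceil e^{c_kq_k}\rceil$ makes $\lambda_k$ equal to any prescribed $c_k\ge0$, up to a summable error. Hence the three convergence conditions are all different. An explicit irregular pair is given by $\beta=0$ and $\alpha=[1;2,4,512,\ldots]$ with $a_{k+1}=2^{q_k}$. For this pair, \eqref{eq:R} and Lemma \ref{le:step} give
$$\frac{\limsup R(n)}{\liminf R(n)}=2^{1/(2\alpha)}.$$
\end{remark}

Lastly, we find the best exponent in the error term for non-Liouville $\alpha$, and we determine how badly \eqref{eq:HR} can fail in general.

\begin{theorem}\label{th:size}
{\rm(i)} Suppose that $\alpha$ has finite irrationality exponent $\mu$. Then for every $\beta$ there is $C>0$ such that, for all $\varepsilon>0$,
$$R(n)=C+O\big(n^{-\frac1{2(\mu-1)}+\varepsilon}\big).$$
If $\beta=0$ and $\mu>2$, the number $\frac1{2(\mu-1)}$ cannot be increased.

{\rm(ii)} For every pair $(\alpha,\beta)$ we have $R(n)=n^{o(1)}$. Conversely, let $\beta=0$ and let $\phi(n)>0$ tend to $0$. For all $\alpha$ in a dense $G_\delta$ subset of $(1,\infty)$, each of the inequalities $R(n)>n^{\phi(n)}$ and $R(n)<n^{-\phi(n)}$ holds infinitely often.
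\end{theorem}

Section \ref{sec:prep} contains the estimates for sums of $\psi(m\alpha+\beta)$. In Section \ref{sec:major} we compare $F$ with a product over a real arithmetic progression and prove Theorem \ref{th:F}. The rest of the circle is treated in Section \ref{sec:minor}, and Theorem \ref{th:p} follows in Section \ref{sec:circle}. Theorems \ref{th:reg} and \ref{th:size} are proved in Sections \ref{sec:reg} and \ref{sec:size}.

\section{Preparations}\label{sec:prep}

\subsection{Continued fractions}

We use the standard facts
$$0<(-1)^k\delta_k<\frac1{q_{k+1}},\qquad a_{k+1}\le\frac{q_{k+1}}{q_k},\qquad q_{k+2}\ge2q_k.$$
The last one gives $\sum_{k\ge j}1/q_k\le4/q_j$. It also shows that $\sum q_k^{-\varepsilon}<\infty$ for every $\varepsilon>0$. Writing $A_k=A_K+a_{K+1}+\cdots+a_k$, we find
\begin{equation}\label{eq:tail}
\sum_{k>K}\frac{A_k}{q_k}\le\frac{4A_K}{q_{K+1}}+4\sum_{j>K}\frac{a_j}{q_j}\le\frac{4A_K}{X}+\frac{16}{q_K}\le16\Delta(X).
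\end{equation}
In particular $A_k/q_k\to0$, and so $\Delta(X)\to0$. Note also that $\Delta(X)\ge1/X$.

\subsection{Sums of the sawtooth function}

Put
$$\psi_m:=\psi(m\alpha+\beta),\qquad S(x):=\sum_{1\le m\le x}\psi_m.$$
As in Ostrowski \cite{Ost}, we cut such sums into blocks of length $q_k$.

\begin{lemma}\label{le:S}
For all $x\ge0$ and $X\ge1$,
\begin{equation}\label{eq:S-bound}
|S(x)|\le3(x+X)\Delta(X).
\end{equation}
For $0\le x\le q_{k+1}$,
\begin{equation}\label{eq:S-main}
S(x)=\frac1{q_k}\int_0^x\psi(q_k\beta+\delta_ky)\,dy+O(A_k).
\end{equation}
\end{lemma}

\begin{proof}
Write $q,h,\delta$ for $q_k,h_k,\delta_k$, and consider a block of integers $M<m\le M+q$. Call it \emph{exceptional} if $q\beta+\delta y$ is an integer for some real $y\in[M,M+q]$. With $c=\beta+M\delta/q$ we have
$$m\alpha+\beta=\frac{mh}q+c+\frac{(m-M)\delta}{q},\qquad\sum_{M<m\le M+q}\psi\Big(\frac{mh}q+c\Big)=\psi(qc)=\psi(q\beta+\delta M).$$
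The points $mh/q+c$ are spaced $1/q$ apart modulo $1$. Passing to $m\alpha+\beta$ moves each of them in the same direction by at most $|\delta|<1/q$. Hence at most one of them meets an integer on the way. Multiplying by $q$, we see that this can happen only in an exceptional block. Therefore
\begin{equation}\label{eq:block}
\bigg|\sum_{M<m\le M+q}\psi_m-\psi(q\beta+\delta M)\bigg|\le
\begin{cases}q|\delta|+1&\text{if the block is exceptional},\\ q|\delta|&\text{otherwise}.\end{cases}
\end{equation}
In particular, every block sum has absolute value at most $3$.

Every integer $0\le N<q_k$ can be written as $\sum_{j<k}e_jq_j$ with $0\le e_j\le a_{j+1}$. So a sum of fewer than $q_k$ consecutive terms $\psi_m$ has absolute value at most $3A_k$. It follows that $|S(x)|\le3(x/q_k+A_k)$ for all $x$ and $k$. The choice $k=K(X)$ gives \eqref{eq:S-bound}.

Now let $x\le q_{k+1}$, so that $x|\delta|<1$. Cut $(0,x]$ into at most $x/q$ complete blocks and a remainder. At most two of the blocks are exceptional. On each of the others, \eqref{eq:block} shows that the block sum differs from $q^{-1}\int_M^{M+q}\psi(q\beta+\delta y)\,dy$ by at most $2q|\delta|$. The complete blocks thus produce a total error $O(1)$. The remainder produces an error $O(A_k)$.
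\end{proof}

\begin{lemma}\label{le:H}
There is a constant $c_0$ such that
$$\sum_{m\le X}\frac{\psi_m}{m}=W(X)+c_0+O(\Delta(X)).$$
\end{lemma}

\begin{proof}
Let $V(X):=\sum_{m\le X}\psi_m/m-W(X)$. By \eqref{eq:S-main} and partial summation,
$$V(Z)-V(Y)\ll\frac{A_k}{Y}\qquad(q_k\le Y\le Z\le q_{k+1}).$$
Hence, by \eqref{eq:tail}, for all $Z\ge X$,
$$V(Z)-V(X)\ll\frac{A_K}X+\sum_{k>K}\frac{A_k}{q_k}\ll\Delta(X).$$
So $V$ has a limit $c_0$, and the lemma follows on letting $Z\to\infty$.
\end{proof}

\section{Approximation of $F(z)$ near $z=1$}\label{sec:major}

Put
$$g(w):=-\log(1-e^{-w}),\qquad x_m:=m\alpha+\beta-\tfrac12=\alpha(m-1+u).$$
Then $\log F(e^{-\tau})=\sum_m g(b_m\tau)$ and $x_m-b_m=\psi_m$. In this section, $\tau$ and $X$ are as in Theorem \ref{th:F}, and constants may depend on $D$.

\subsection{The comparison product}

The next lemma is the usual Mellin transform evaluation of a product over an arithmetic progression. See \cite{Mei}, or \cite[Section 6]{Che}, where it is carried out for progressions modulo $4$.

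\begin{lemma}\label{le:AP}
We have
$$\sum_{m\ge1}g(x_m\tau)=\frac{\pi^2}{6\alpha\tau}+\Big(u-\frac12\Big)\log(\alpha\tau)+\log\frac{\Gamma(u)}{\sqrt{2\pi}}+O(X^{-1}).$$
\end{lemma}

\begin{proof}
In terms of the Hurwitz zeta function, the sum equals
$$\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)\zeta(s+1)\zeta(s,u)(\alpha\tau)^{-s}\,ds.$$
Since $|\arg\tau|\le\frac\pi4$, the integrand decays exponentially in vertical strips. We may therefore move the line to $\Re(s)=-\frac32$. The pole at $s=1$ gives $\zeta(2)/(\alpha\tau)$. The double pole at $s=0$ gives $\zeta'(0,u)-\zeta(0,u)\log(\alpha\tau)$, where
$$\zeta(0,u)=\tfrac12-u,\qquad\zeta'(0,u)=\log\Gamma(u)-\tfrac12\log(2\pi).$$
The pole at $s=-1$ and the new integral contribute $O(|\tau|)$.
\end{proof}

\subsection{The effect of rounding}

\begin{lemma}\label{le:round}
We have
$$\sum_{m\ge1}\big(g(b_m\tau)-g(x_m\tau)\big)=\log\Pi(X)+O(\Delta(X)).$$
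\end{lemma}

\begin{proof}
Let
$$f_2(y):=\frac{\tau}{e^{y\tau}-1},\qquad f_1(y):=f_2(y)-\frac1y.$$
Since $\frac{d}{dy}g(y\tau)=-f_2(y)$, the left-hand side minus $\log\Pi(X)$ equals
\begin{equation}\label{eq:two}
\sum_{m\le X}\int_{b_m}^{x_m}f_1(y)\,dy+\sum_{m>X}\int_{b_m}^{x_m}f_2(y)\,dy.
\end{equation}
The function $(e^w-1)^{-1}-w^{-1}$ is holomorphic near the closed sector $|\arg w|\le\frac\pi4$, including its vertex. Hence
$$f_1(y)\ll X^{-1},\qquad f_1'(y)\ll X^{-2}\qquad(0<y\le\alpha X+1).$$
Since $\Re(\tau)\gg1/X$, there is $c>0$ such that
$$f_2(y)\ll X^{-1}e^{-cy/X},\qquad f_2'(y)\ll X^{-2}e^{-cy/X}\qquad(y\ge X/2).$$
These ranges contain all the intervals in \eqref{eq:two}, and each interval has length at most $\frac12$. Thus \eqref{eq:two} is
$$\sum_{m\le X}\psi_mf_1(x_m)+\sum_{m>X}\psi_mf_2(x_m)+O(X^{-1}).$$
By partial summation and \eqref{eq:S-bound}, the two sums are
$$\ll\frac{|S(X)|}{X}+\frac1{X^2}\int_0^\infty|S(v)|e^{-cv/X}\,dv\ll\Delta(X).\qedhere$$
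\end{proof}

\subsection{Proof of Theorem \ref{th:F}}

Adding Lemmas \ref{le:AP} and \ref{le:round} gives \eqref{eq:F}. Next,
$$\log\frac{x_m}{b_m}=\frac{\psi_m}{\alpha m}+O(m^{-2}).$$
Summing over $m\le X$ and applying Lemma \ref{le:H} gives \eqref{eq:Pi}.\qed

\section{Bounds for $F(z)$ on the minor arcs}\label{sec:minor}

\begin{lemma}\label{le:minor}
There is $c>0$ such that, for small $t>0$ and $t\le|y|\le\pi$,
\begin{equation}\label{eq:cos}
\sum_{m\ge1}e^{-b_mt}\big(1-\cos(b_my)\big)\ge\frac ct.
\end{equation}
Consequently, $|F(e^{-t-iy})|\le F(e^{-t})\,e^{-c/t}$.
\end{lemma}

\begin{proof}
Put $\xi=|y|/(2\pi)$, so that $1-\cos(b_my)\ge8\|b_m\xi\|^2$. It suffices to find an integer $1\le j\ll1/t$ such that
\begin{equation}\label{eq:gap}
\|(b_{m+j}-b_m)\xi\|\gg1
\end{equation}
for $\gg1/t$ indices $m\le1/t$. Indeed, for these $m$ we have $\|b_m\xi\|^2+\|b_{m+j}\xi\|^2\gg1$ and $b_{m+j}t\ll1$, and each term of \eqref{eq:cos} is used at most twice. Let $\xi_0:=1/(4\alpha+4)$.

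Suppose that $\xi<\xi_0$. Take $j=\lceil1/(4\alpha\xi)\rceil\ll1/t$. Since $|b_{m+j}-b_m-j\alpha|<1$, every $m$ satisfies
$$\tfrac18\le\tfrac14-\xi\le(b_{m+j}-b_m)\xi\le\tfrac14+(\alpha+1)\xi\le\tfrac12.$$

Suppose that $\xi_0\le\xi\le\frac12$. Take $j=1$. The differences $b_{m+1}-b_m$ take the values $a_0$ and $a_0+1$, with the positive frequencies $1-\{\alpha\}$ and $\{\alpha\}$. As $\|a_0\xi\|+\|(a_0+1)\xi\|\ge\xi_0$, one of these two values gives \eqref{eq:gap}.

This proves \eqref{eq:cos}. For the last assertion, keep only the terms with $\ell=1$ in
$$\log F(e^{-t})-\log|F(e^{-t-iy})|=\sum_{m,\ell\ge1}\frac{e^{-\ell b_mt}}{\ell}\big(1-\cos(\ell b_my)\big).\qedhere$$
\end{proof}

\section{The circle method}\label{sec:circle}

We now prove Theorem \ref{th:p}. Put
$$B:=\frac{\pi^2}{6\alpha},\qquad t:=\sqrt{\frac Bn},\qquad X:=\sqrt n,\qquad\tau:=t+iy.$$
Then $nt=B/t$ and
$$p_{\alpha,\beta}(n)=\frac1{2\pi}\int_{-\pi}^{\pi}F(e^{-\tau})e^{n\tau}\,dy.$$
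For $|y|\le t$, Theorem \ref{th:F} gives
$$F(e^{-\tau})=G\,\tau^{u-\frac12}e^{B/\tau}\big(1+O(\Delta(X))\big),\qquad G:=\frac{\Gamma(u)\alpha^{u-\frac12}}{\sqrt{2\pi}}\,\Pi(X),$$
and $G$ does not depend on $y$. After the substitution $y=tv$, this range contributes
$$\frac{G\,t^{u+\frac12}e^{2B/t}}{2\pi}\int_{-1}^1(1+iv)^{u-\frac12}\exp\Big(-\frac Bt\cdot\frac{v^2}{1+iv}\Big)\big(1+O(\Delta(X))\big)\,dv.$$
The exponential has modulus at most $e^{-Bv^2/(2t)}$. So the $O$-term changes the integral by $O(t^{1/2}\Delta(X))$. Without that term, the integral is $\sqrt{\pi t/B}\,(1+O(t))$ by Laplace's method.

By Lemma \ref{le:minor}, the range $t\le|y|\le\pi$ contributes $O(G\,t^{u-1/2}e^{(2B-c)/t})$. Since $t\ll\Delta(X)$, we conclude that
$$p_{\alpha,\beta}(n)=\frac{G\,t^{u+1}e^{2B/t}}{2\sqrt{\pi B}}\big(1+O(\Delta(X))\big).$$
Inserting the values of $G$, $t$ and $B$ gives \eqref{eq:p}. Then \eqref{eq:R} follows from \eqref{eq:Pi}.\qed

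\begin{remark}
Partitions into distinct parts are generated by $F(z)/F(z^2)$. In this quotient the factor $\Pi(X)$ cancels, which explains why no Diophantine condition is needed there. The minor arcs are handled by \eqref{eq:cos} and the inequality
$$|1+re^{i\theta}|\le(1+r)e^{-r(1-\cos\theta)/4}\qquad(0\le r\le1).$$
The computation above, with $B/2$ in place of $B$, then shows that the number of such partitions is
$$2^{-1-u}(3\alpha)^{-\frac14}n^{-\frac34}\exp\Big(\pi\sqrt{\frac n{3\alpha}}\Big)\big(1+O(\Delta(\sqrt n))\big).$$
For $\beta=0$ this recovers Zhou's asymptotic formula \cite{Zhou}.
\end{remark}

\section{Regular pairs}\label{sec:reg}

\subsection{A criterion}

Directly from \eqref{eq:W},
\begin{equation}\label{eq:slow}
|W(Z)-W(Y)|\le\frac{\log(Z/Y)}{2q_k}\qquad(q_k\le Y\le Z).
\end{equation}
Hence $W(X)=o(\log X)$, and \eqref{eq:R} gives
\begin{equation}\label{eq:o1}
R(n)=n^{o(1)}.
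\end{equation}
So \eqref{eq:HR} can hold only with $\kappa=\frac{u+1}2$ and $c=\pi\sqrt{2/(3\alpha)}$. By \eqref{eq:R} and \eqref{eq:slow}, \emph{the pair $(\alpha,\beta)$ is regular if and only if $W(X)$ has a finite limit as $X\to\infty$.}

For fixed $X$, the quantity $W(X)$ is continuous in $\beta$, by dominated convergence. In particular, $\cR$ is a Borel set. Define
$$(\epsilon_k,\eta_k):=\begin{cases}
\Big(\psi(q_k\beta),\ \dfrac{1+\log(1/\|q_k\beta\|)}{q_k}\Big)&\text{if }q_k\beta\notin\mathbb Z,\\[10pt]
\Big(\dfrac{(-1)^{k+1}}2,\ \dfrac1{q_k}\Big)&\text{if }q_k\beta\in\mathbb Z.
\end{cases}$$

\begin{lemma}\label{le:step}
For $q_k\le X\le q_{k+1}$,
\begin{equation}\label{eq:step}
\Big|W(X)-W(q_k)-\frac{\epsilon_k}{q_k}\log\frac X{q_k}\Big|\le\eta_k.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] if $\sum\eta_k<\infty$, then $\beta\in\cR$ if and only if $\sum\epsilon_k\lambda_k$ converges;
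\item[(b)] if $\beta\in\cR$, then $\lambda_k\psi(q_k\beta)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<x\le q_{k+1}$ we have $|\delta_kx|<1$. Write
$$\psi(q_k\beta+\delta_kx)=\delta_kx+\varphi(x).$$
The term $\delta_kx$ contributes at most $1/q_k$ to any increment of $W$ within $[q_k,q_{k+1}]$. If $q_k\beta\in\mathbb Z$, then $\varphi$ is the constant $\epsilon_k$. Otherwise $\varphi$ equals $\epsilon_k$ until $q_k\beta+\delta_kx$ reaches an integer, and equals $\epsilon_k-(-1)^k$ afterwards. This jump, if there is one, occurs at some $x\ge\|q_k\beta\|\,q_{k+1}$. These observations give \eqref{eq:step}.

Suppose that $\sum\eta_k<\infty$. Since $\sum(\log q_k)/q_k<\infty$, \eqref{eq:step} shows that $W(q_K)-\sum_{k<K}\epsilon_k\lambda_k$ converges as $K\to\infty$. It also shows that $|W(X)-W(q_K)|\le|\epsilon_K\lambda_K|+\eta_K$ for $K=K(X)$. This proves (a).

Finally, every value of $\varphi$ has modulus at least $|\psi(q_k\beta)|$. Moreover, $\varphi$ is constant on some interval $(Y,Z)\subset[q_k,q_{k+1}]$ with $\log(Z/Y)\ge\frac12\log(q_{k+1}/q_k)$. Therefore
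$$|W(Z)-W(Y)|\ge\frac{|\psi(q_k\beta)|}{2}\Big(\lambda_k-\frac{\log q_k}{q_k}\Big)-\frac1{q_k}.$$
If $\beta\in\cR$, the left-hand side tends to $0$, and (b) follows.
\end{proof}

For rational $\beta$ we have $\eta_k\ll1/q_k$, so (a) decides regularity for every rational shift. The case $\beta=0$ is Theorem \ref{th:reg}(i).

\subsection{The large partial quotients}

Let
$$\cL:=\{k:\ \log q_{k+1}>\sqrt{q_k}\}.$$
For $k\notin\cL$ we have $\lambda_k\le q_k^{-1/2}$. By \eqref{eq:slow}, the intervals $[q_k,q_{k+1}]$ with $k\notin\cL$ contribute a finite total variation to $W$, whatever $\beta$ is. They therefore have no influence on regularity.

If $\cL$ is finite, then $\cR=[0,1)$, the sums $\sum\lambda_k$ and $\sum\lambda_k^2$ converge, and the lower limit in (iv) is at least $2$. So Theorem \ref{th:reg} holds in this case.

From now on, let $\cL=\{k_1<k_2<\cdots\}$ be infinite, and put
$$n_j:=q_{k_j},\qquad c_j:=\lambda_{k_j}.$$
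Since $n_{j+1}\ge q_{k_j+1}$, we have
\begin{equation}\label{eq:lac}
n_j<(\log n_{j+1})^2,\qquad n_jc_j\le\log n_{j+1},\qquad j\ll\log(2n_j).
\end{equation}

\begin{lemma}\label{le:cantor}
Let $J_j\subset(0,1)$ be closed intervals of lengths $0<\sigma_j\le\frac12$, and assume that $\log(n_j/\sigma_j)=o(\log n_{j+1})$. In any open interval, the set of $\beta$ with $\{n_j\beta\}\in J_j$ for all large $j$ is uncountable, and its Hausdorff dimension is at least
$$\liminf_{j\to\infty}\frac{\log n_j}{\log(n_j/\sigma_j)}.$$
\end{lemma}

\begin{proof}
The condition $\{n_j\beta\}\in J_j$ defines intervals of length $\ell_j=\sigma_j/n_j$, which we say have level $j$. They repeat with period $1/n_j$ and are separated by gaps of length at least $\gamma_j=1/(2n_j)$. For large $j$, each of them contains at least
$$m_{j+1}:=\lfloor\ell_jn_{j+1}\rfloor-1=n_{j+1}^{1-o(1)}\ge2$$
intervals of level $j+1$. Starting from one interval of a high level $j_0$ inside the given open interval, we obtain a Cantor set. By the standard estimate for such constructions \cite[Example 4.6]{Fal}, its dimension is at least
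$$\liminf_{j\to\infty}\frac{\log(m_{j_0+1}\cdots m_j)}{-\log(m_{j+1}\gamma_{j+1})}.$$
Since $m_j=n_j^{1-o(1)}$ and $m_{j+1}\gamma_{j+1}\asymp\ell_j$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}(ii)}

If $\sum\lambda_k<\infty$, then $W$ converges for every $\beta$, by \eqref{eq:slow}.

Suppose that $\sum\lambda_k=\infty$, so that $\sum c_j=\infty$. Apply Lemma \ref{le:cantor} with $J_j=[\frac58,\frac34]$; its hypothesis holds by \eqref{eq:lac}. We obtain a dense set of shifts of dimension $1$. For each of them, $\epsilon_k\ge\frac18$ and $\eta_k\ll1/q_k$ for all large $k\in\cL$. By \eqref{eq:step}, $W(q_k)\to+\infty$. Hence the complement of $\cR$ has dimension $1$.

It also follows that the relatively closed sets
$$\{\beta\in[0,1):\ |W(X)|\le M\text{ for all }X\ge1\}\qquad(M=1,2,\ldots)$$
have empty interior. They cover $\cR$, which is therefore meagre.\qed

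\subsection{Proof of Theorem \ref{th:reg}(iii)}

Suppose first that $\lambda_k$ does not tend to $0$. By Lemma \ref{le:step}(b), there is a fixed subsequence along which $\psi(q_k\beta)\to0$ for all $\beta\in\cR$. On the other hand,
$$\int_{\cR}\psi(q_k\beta)^2\,d\beta\to\frac{|\cR|}{12},$$
as one sees by approximating $\cR$ by finite unions of intervals. Hence $|\cR|=0$, as claimed.

Now let $\lambda_k\to0$. Since $\int_0^1\eta_k\,d\beta\ll1/q_k$, we have $\sum\eta_k<\infty$ for almost all $\beta$. By Lemma \ref{le:step}(a), $\cR$ agrees up to a null set with the set of convergence of
\begin{equation}\label{eq:gapseries}
\sum_jc_jf_j(\beta),\qquad f_j(\beta):=\psi(n_j\beta).
\end{equation}
This is a gap series of the kind studied by Kac \cite{Kac}. We treat it by the customary comparison with a martingale.

For $j\ge0$, let $N_j$ be the power of $2$ with $\sqrt{n_{j+1}}\le N_j<2\sqrt{n_{j+1}}$. Let $\cF_j$ be the $\sigma$-algebra generated by the dyadic subintervals of $[0,1)$ of length $1/N_j$. Put
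$$d_j:=\E(f_j\mid\cF_j)-\E(f_j\mid\cF_{j-1}).$$
The function $f_j$ has period $1/n_j$, mean $0$ and mean square $\frac1{12}$. Hence
$$\E(f_j\mid\cF_{j-1})\ll\frac{N_{j-1}}{n_j},\qquad\E(f_j^2\mid\cF_{j-1})=\frac1{12}+O\Big(\frac{N_{j-1}}{n_j}\Big).$$
On an atom of $\cF_j$, the integral of $|f_j-\E(f_j\mid\cF_j)|$ is at most $1/N_j$ times the variation of $f_j$ there. On an atom of $\cF_{j-1}$, the variation of $f_j$ is $O(n_j/N_{j-1})$. Using \eqref{eq:lac}, we get
$$\E\big(|f_j-d_j|\ \big|\ \cF_{j-1}\big)\ll\frac{n_j}{N_j}+\frac{N_{j-1}}{n_j}\ll\frac{(\log n_{j+1})^2}{\sqrt{n_{j+1}}}+\frac1{\sqrt{n_j}}.$$
The right-hand side is summable, and the $c_j$ are bounded. So, almost everywhere, \eqref{eq:gapseries} converges if and only if $\sum c_jd_j$ does. Also, $\E(d_j^2\mid\cF_{j-1})\to\frac1{12}$ uniformly.

The partial sums of $\sum c_jd_j$ form a martingale with uniformly bounded increments. Up to a null set, such a martingale converges exactly where the sum of the conditional variances of its increments is finite \cite[Section 12.13]{Wms}. Here that sum is $\sum c_j^2\,\E(d_j^2\mid\cF_{j-1})$. It is finite everywhere if $\sum\lambda_k^2<\infty$, and nowhere otherwise.\qed

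\subsection{Proof of Theorem \ref{th:reg}(iv)}

Denote the lower limit in the statement by $s_0$.

For the upper bound, Lemma \ref{le:step}(b) shows that $\cR$ is contained in the union of the sets
$$E_r:=\{\beta\in[0,1):\ \lambda_k|\psi(q_k\beta)|\le1\text{ for all }k\ge r\}\qquad(r\ge1).$$
For each $k\ge r$, the set $E_r$ is covered by $q_k$ intervals of length $2/\log q_{k+1}$. If $s>s_0$, then $q_k(\log q_{k+1})^{-s}\to0$ along a subsequence. Hence $\dim_HE_r\le s_0$ for each $r$, and so $\dim_H\cR\le\min(1,s_0)$.

For the lower bound, let $J_j$ be the closed interval with center $\frac12$ and length
$$\sigma_j:=\min\Big(\frac12,\frac1{j^2c_j}\Big).$$
Then $n_j/\sigma_j=\max(2n_j,\,j^2\log q_{k_j+1})$, so Lemma \ref{le:cantor} applies by \eqref{eq:lac}. Suppose that $\{n_j\beta\}\in J_j$ for all large $j$. For these $j$ and $k=k_j$, we have $|\epsilon_k|\lambda_k\le j^{-2}$ and $\eta_k\ll1/q_k$. By \eqref{eq:step}, $W$ converges, so $\beta\in\cR$. Thus $\cR$ is dense and uncountable. Since $\log j=o(\log n_j)$,
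$$\dim_H\cR\ge\liminf_{j\to\infty}\frac{\log n_j}{\max(\log n_j,\,\log\log q_{k_j+1})}\ge\min(1,s_0).$$
This completes the proof.\qed

\section{Size of the fluctuations}\label{sec:size}

\subsection{Proof of Theorem \ref{th:size}(i)}

Put $\nu:=\mu-1$. It is well known that
$$\nu=\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}\ge1.$$
Hence, for every small $\varepsilon>0$,
\begin{equation}\label{eq:type}
\frac1{q_k}+\lambda_k\ll q_{k+1}^{-1/\nu+\varepsilon},\qquad A_k\le1+\sum_{j=1}^k\frac{q_j}{q_{j-1}}\ll q_k^{1-1/\nu+\varepsilon}.
\end{equation}
By \eqref{eq:slow}, $W$ has a limit $W(\infty)$. As $q_K\le X<q_{K+1}$, we obtain
$$|W(\infty)-W(X)|+\Delta(X)\le\sum_{k\ge K}\lambda_k+\Delta(X)\ll X^{-1/\nu+\varepsilon}.$$
Together with \eqref{eq:R}, this gives the stated error term.

Now let $\beta=0$ and $\nu>1$. Let $k$ run through a sequence along which $q_{k+1}=q_k^{\nu+o(1)}$, and put
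$$X_1:=\Big\lfloor\frac{q_{k+1}}{\log q_{k+1}}\Big\rfloor,\qquad X_2:=q_{k+1}-1.$$
Both numbers are $q_k^{\nu+o(1)}$, and both lie in $[q_k,q_{k+1})$ for large $k$. Since $\nu+1/\nu>2$, \eqref{eq:type} gives $A_k/X_i=o(1/q_k)$, and so $\Delta(X_i)\ll1/q_k$. By \eqref{eq:R} and \eqref{eq:step},
$$|\log R(X_2^2)-\log R(X_1^2)|=\frac{\log\log q_{k+1}}{2\alpha q_k}+O\Big(\frac1{q_k}\Big).$$
Therefore, for one of $n=X_1^2$ and $n=X_2^2$,
$$|R(n)-C|\gg\frac1{q_k}=n^{-\frac1{2\nu}+o(1)}.$$
So the exponent cannot be improved.\qed

\subsection{Proof of Theorem \ref{th:size}(ii)}

The first assertion is \eqref{eq:o1}. For the second, choose for each positive integer $q$ a number $T(q)\ge\exp(q^3)$ such that $\phi(n)\le q^{-2}$ for all $n\ge T(q)$. Consider the irrationals $\alpha>1$ for which
\begin{equation}\label{eq:T}
q_{k+1}\ge T(q_k)
\end{equation}
holds for infinitely many even $k$ and for infinitely many odd $k$. Each condition \eqref{eq:T} depends on finitely many partial quotients. Any finite initial string of partial quotients can be continued so as to satisfy it with $k$ of either parity. Hence these $\alpha$ form a dense $G_\delta$ set.

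Fix such an $\alpha$, let $\beta=0$, let $k$ satisfy \eqref{eq:T}, and take $n=q_{k+1}^2$. Then $\lambda_k\ge q_k^2$, while $|W(q_k)|\le\frac12\log q_k$ by \eqref{eq:slow}. From \eqref{eq:R} and \eqref{eq:step},
$$\log R(n)=\frac{(-1)^{k+1}\lambda_k}{2\alpha}+O(\log(2q_k))=(-1)^{k+1}\,\frac{1+o(1)}{4\alpha q_k}\,\log n.$$
Since $\phi(n)\le q_k^{-2}$, we get $R(n)>n^{\phi(n)}$ for large odd $k$, and $R(n)<n^{-\phi(n)}$ for large even $k$.\qed

\end{document}
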